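\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ge}{G_{\rm eff}}
\newcommand{\pa}{\partial}

\title{A no-go theorem for stable Mimetic gravity\\ and its evasion through Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the mimetic constraint makes positive energy incompatible with Newton's law in linear perturbation theory. The action may contain arbitrary higher derivative and curvature couplings and any number of extra fields, including propagating torsion. If the scalar perturbations of a given wavelength have non-negative energy, the effective Newton constant of a moving source has a spectral representation in which every mode slower than the source repels. When the high frequency response is no more singular than in General Relativity, the source speeds at which Newton's law holds to relative accuracy $\varepsilon$ fill a set of logarithmic length at most $\tanh^{-1}\varepsilon$, and this bound is sharp. A weaker bound holds without that condition. The results are exact on stationary flat backgrounds and hold at leading adiabatic order inside the cosmological sound horizon. In particular, the standard class of stable curvature-coupled mimetic models has repulsive gravity for all supersonic sources. We then show that torsion offers a way out. Giving the mimetic field a conformal weight brings the torsion trace into the constraint, and the mimetic-metric-torsion Lagrangian then yields a dark sector with positive energy, a subluminal sound speed and ordinary Newtonian attraction.
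\end{abstract}

\section{Introduction}\label{sec:intro}

Any geometric account of the cosmological dark sector has to pass two elementary tests. Its new degrees of freedom should be stable, and ordinary bodies should attract each other as they do in General Relativity (GR). These tests are usually applied separately. We shall see that in mimetic gravity they are in conflict.

Mimetic gravity \cite{CM} isolates the conformal mode of the metric by means of a scalar field $\phi$, whose gradient is thereby forced to have unit norm. The field behaves as dust, and a potential supplies dark energy \cite{LSV,CMV} (see \cite{review} for a recent review). A higher derivative (HD) term $(\Box\phi)^2$ gives the dust a sound speed $c_s$, which is wanted for quantizing its fluctuations and for suppressing small scale structure \cite{CMV,CR}. Ramo Chothe, Dutta and Sur \cite{RDS} extended this construction to Riemann-Cartan geometry. In their mimetic-metric-torsion (MMT) theory, a quadratic coupling of $\phi$ to torsion produces a $\Lambda$CDM evolution, and the condition $0\le c_s^2\le1$ bounds the coupling strength. Further torsional extensions appear in \cite{SDR,ECKS}.

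The sound mode generated by $(\Box\phi)^2$ is, however, a ghost \cite{ghosts,IRS,FGM}. Takahashi and Kobayashi \cite{TK} and Langlois et al.\ \cite{LMNV} found that a ghost or a gradient instability persists when a general function of $\nabla_\mu\nabla_\nu\phi$ is added to $f(\phi)R$. Their results cover neither extra gravitational fields nor general couplings of $\nabla_\mu\nabla_\nu\phi$ to curvature. Couplings of the latter kind can satisfy all the stability conditions, as shown by Hirano, Nishi and Kobayashi \cite{HNK} and in \cite{ZSML,GMF,GBM}, and they remain the accepted remedy (see e.g.\ \cite{VGD}). Their effect on weak gravitational fields was left open in \cite{HNK}. Another remedy was suggested in \cite{RDS}, whose first open problem is whether propagating torsion, or an extra non-minimally coupled field, can remove the instability. All these proposals lead to one question:
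\begin{itemize}
\item {\em Can any theory obeying the mimetic constraint have scalar perturbations of positive energy and still reproduce Newton's law?}
\end{itemize}
In linear theory the answer is no. Let $\Ge(k,u)$ be the effective Newton constant for a density wave of wavenumber $k$ that moves with speed $u$ through the mimetic fluid. Our main result is that non-negative energy at wavenumber $k$ implies
\begin{equation}\label{main}
\int_{\{u>0\,:\;G_1\le \Ge(k,u)\le G_2\}}\frac{du}{u}\;\le\;\frac12\ln\frac{G_2}{G_1}
\qquad\text{for all } 0<G_1<G_2 ,
\end{equation}
provided $\Ge$ grows no faster at high frequency than in GR. Newton's law can therefore hold to one per cent only over about one per cent of an $e$-fold in speed. A second inequality, Eq.~(\ref{cheb}), dispenses with the proviso.

Potentials that depend on the speed of the source are known in particular models, notably the ghost condensate \cite{ACLM,Dub,PS}. The scalar instability of the closely related projectable Ho\v{r}ava gravity is also well studied \cite{BPS,MRS}. Our tools are classical: the positivity of linear response \cite{Kubo}, Boole's method for the level sets of rational functions \cite{Boole}, and Chebyshev's extremal polynomials. To our knowledge, the model-independent obstruction obtained from them is new.

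The paper is organized as follows. Section \ref{sec:class} recalls the MMT theory and specifies the extensions we consider. In section \ref{sec:nogo} we derive the spectral representation of $\Ge$ and the two inequalities. In section \ref{sec:ext} we pass to cosmological backgrounds, and compute $\Ge$ for the curvature-coupled models and for a model with propagating torsion. In section \ref{sec:weight} we construct an MMT theory that evades the theorem. We conclude in section \ref{sec:concl}. The Appendix proves the positivity property used in section \ref{sec:nogo}, allowing for arbitrary constraints.

\bigskip\noindent
{\large\sl Conventions and Notations}: The signature is $(-,+,+,+)$ and the units are such that $c=8\pi G_N=1$. The symbols $\nabla_\mu$, $R$ and $G_{\mu\nu}$ refer to the Levi-Civita connection. A dot denotes $\pa_t$, $H=\dot a/a$ is the Hubble rate, and $k>0$ is a physical wavenumber.

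\section{Mimetic-Metric-Torsion formalism and its general extension}\label{sec:class}

The torsion tensor $T^\alpha{}_{\mu\nu}$ splits into a trace $\cT_\mu=T^\nu{}_{\mu\nu}$, an axial vector $\mathcal A_\mu$ and a remainder $\mathcal Q^\alpha{}_{\mu\nu}$. The action of \cite{RDS} is
\begin{align}
S&=S^{(m)}+\frac12\int d^4x\sqrt{-g}\,\Big[R+\lambda(X-1)+\beta(\phi)\,\Theta+\gamma(\Box\phi)^2\Big],\label{MMT}\\
\Theta&=-2\nabla_\mu\cT^\mu-\tfrac23\cT_\mu\cT^\mu+\tfrac1{24}\mathcal A_\mu\mathcal A^\mu+\tfrac12\mathcal Q_{\alpha\mu\nu}\mathcal Q^{\alpha\mu\nu},
\end{align}
where $S^{(m)}$ is the matter action and $\lambda$ enforces the mimetic constraint
\begin{equation}\label{constr}
X\equiv-g^{\mu\nu}\pa_\mu\phi\,\pa_\nu\phi=1 .
\end{equation}
Torsion is auxiliary here. One finds $\cT_\mu=3\beta_\phi\,\pa_\mu\phi/(2\beta)$, where $\beta_\phi=d\beta/d\phi$, and an effective potential that is constant for $\beta\propto\phi^2$. The sound speed is given by $c_s^2=\gamma/(2-3\gamma)$.

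We consider all actions of the form
\begin{equation}\label{general}
S=S_0[g,T,\phi,\Psi]+\frac12\int d^4x\sqrt{-g}\,\lambda(X-1)+S^{(m)},
\end{equation}
where $\Psi$ stands for any further bosonic fields. We assume the following:
\begin{enumerate}[(i)]
\item $S_0$ is local and generally covariant, with finitely many fields and derivatives.
\item The matter in $S^{(m)}$ couples to $g_{\mu\nu}$ alone. It serves as a weak external source.
\item The background is homogeneous, isotropic and spatially flat.
\item Once the gauge is fixed, the linear equations determine the response to the source. That is, the determinant of their wave operator does not vanish identically in the frequency.
\end{enumerate}
We call the background {\em stationary} if $a=1$ and the quadratic action has time-independent coefficients. The theory then has {\em non-negative energy at wavenumber $k$} if the conserved quadratic energy of every free scalar perturbation with that wavenumber is non-negative. The usual stability conditions, a positive kinetic matrix and a non-negative matrix of gradient and mass terms, imply this property.

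\section{Newtonian limit of Mimetic theories with positive energy}\label{sec:nogo}

\subsection{Moving sources and the effective Newton constant}

In the gauge $\phi=t$, the constraint (\ref{constr}) sets the lapse to unity. The lapse equation only determines $\lambda$, so we may substitute this value in the action. For scalar perturbations the remaining coordinate freedom is fixed by writing
\begin{equation}
ds^2=-dt^2+a^2e^{2\zeta}\delta_{ij}(dx^i+N^idt)(dx^j+N^jdt),\qquad N_i=\pa_iB .
\end{equation}
Take the wave vector along $x^1$. The longitudinal component of the extrinsic curvature $K^i{}_j$ has the perturbation
\begin{equation}
Y\equiv\delta K^1{}_1=\dot\zeta-\theta,\qquad \theta\equiv a^{-2}\pa_1^2B .
\end{equation}
The unit normal $n^\mu$ is geodesic, so geodesic deviation gives $R^i{}_{\mu j\nu}n^\mu n^\nu=-\pounds_nK^i{}_j-K^i{}_lK^l{}_j$. The perturbation of the longitudinal tidal field is therefore
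\begin{equation}\label{tidal}
\mathcal E=-(\dot Y+2HY).
\end{equation}
In Newtonian terms $\mathcal E$ is the Laplacian of the gravitational potential.

Now introduce a source $\tau^{\mu\nu}$ whose only non-zero components are
\begin{equation}
\tau^{00}=\varrho,\qquad \tau^{01}=a^{-2}\pa_1f,\qquad \tau^{11}=a^{-2}\Pi .
\end{equation}
Its conservation laws read
\begin{equation}\label{cons}
\dot\varrho+3H\varrho+H\Pi=k^2f,\qquad \Pi=-(\dot f+3Hf).
\end{equation}
Since $\delta g_{00}=0$, an integration by parts turns its coupling to the metric into
\begin{equation}\label{coupling}
\frac12\int d^4x\,a^3\,\tau^{\mu\nu}\delta g_{\mu\nu}
=\int d^4x\,a^3\big(a^{-2}\pa_1f\,\pa_1B+\Pi\zeta\big)=\int d^4x\,a^3fY .
\end{equation}
Thus the density $\varrho$ does not appear in the coupling. Moreover, the source couples to the same quantity $Y$ that determines the tidal field.

For the rest of this section let the background be stationary, and let the source vary as $e^{ik(x^1-ut)}$, with frequency $\omega=ku$. Eqs.~(\ref{cons}) give
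\begin{equation}\label{stream}
f=-iu\varrho/k,\qquad \tau^{01}=u\varrho,\qquad \Pi=u^2\varrho .
\end{equation}
For $u<1$ this is a Fourier component of a slab of dust moving with speed $u$. We define the effective Newton constant by Poisson's equation,
\begin{equation}
\mathcal E=4\pi \Ge(k,u)\,\varrho .
\end{equation}
In GR one has $\Ge=G_N(1-u^2)$, because $\mathcal E$ is invariant under boosts along $x^1$ and the rest-frame density is $(1-u^2)\varrho$. Newton's law requires $\Ge$ to be close to a positive constant for $u\ll1$.

Writing the linear response as $Y=\chi(\omega,k)f$, we obtain from Eqs.~(\ref{tidal}) and (\ref{stream})
\begin{equation}\label{Gchi}
4\pi \Ge(k,u)=u^2\,\chi(ku,k).
\end{equation}
This identity is all that we need from the mimetic constraint.

\subsection{Spectral representation}

By Eq.~(\ref{coupling}), $\chi$ is the response of an observable to its own conjugate force. We prove in the Appendix that non-negative energy then implies
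\begin{equation}\label{chi}
\chi=\big(\text{a real polynomial in }\omega^2\big)+\sum_j\frac{r_j}{\omega_j^2-\omega^2},\qquad r_j\ge0,
\end{equation}
where the sum is finite and the $\omega_j\ge0$ are mode frequencies. The polynomial comes from the constraints and can have either sign. With $c_j=\omega_j/k$ and $R_j=r_j/(4\pi k^2)$, Eq.~(\ref{Gchi}) becomes
\begin{equation}\label{spectral}
\Ge(k,u)=u^2\bigg[P(u^2)+\sum_j\frac{R_j}{c_j^2-u^2}\bigg],\qquad R_j\ge0 ,
\end{equation}
where $P$ is a real polynomial and all coefficients may depend on $k$. Note the following:
\begin{enumerate}[(a)]
\item A mode slower than the source contributes $-R_ju^2/(u^2-c_j^2)\le-R_j$, which is a repulsion.
\item The polynomial and the modes much faster than the source contribute only at order $u^2$.
\item $P$ is constant precisely when $\Ge=O(u^2)$ as $u\to\infty$, as in GR. We call such a theory {\em regular}. Otherwise the tidal field contains time derivatives of the stress $\Pi$ of the source.
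\end{enumerate}
Items (a) and (b) leave open whether modes with speeds comparable to $u$, or a tuned polynomial, could imitate a positive constant. We now bound how well they can do so.

\subsection{Bounds on the range of validity of Newton's law}

Let $x=u^2$, and consider first a regular theory, $P=P_0$. Merge equal poles in Eq.~(\ref{spectral}) and discard those with zero residue. This leaves $N$ poles at distinct points $x_j>0$, and possibly a pole at $x=0$ with coefficient $R_0\ge0$. For $y>0$, the equation $\Ge=y$ is equivalent to
\begin{equation}
h(x,y)\equiv P_0+\sum_{j=1}^N\frac{R_j}{x_j-x}-\frac{y+R_0}{x}=0 .
\end{equation}
The imaginary part of $h$ has the sign of ${\rm Im}\,x$, and $\pa_xh>0$ on the real axis away from the poles. Hence all roots $\xi_i(y)$ are real, simple and non-zero. Implicit differentiation gives
\begin{equation}\label{mono}
\frac{d\ln|\xi_i|}{dy}=\frac1{\xi_i^2\,\pa_xh(\xi_i,y)}>0 .
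\end{equation}
The $\xi_i$ are the roots of the polynomial $x\,h(x,y)\prod_j(x_j-x)$. The ratio of its constant and leading coefficients gives
\begin{equation}
\prod_i|\xi_i(y)|=(y+R_0)\prod_{j=1}^Nx_j\times
\begin{cases}|P_0|^{-1},&P_0\ne0,\\[2pt] \big(y+R_0+\sum_{j\ge1}R_j\big)^{-1},&P_0=0.\end{cases}
\end{equation}
In both cases
\begin{equation}\label{sumrule}
\sum_i\frac{d\ln|\xi_i|}{dy}\le\frac1{y+R_0}\le\frac1y .
\end{equation}
As $y$ runs from $G_1$ to $G_2$, the roots sweep out the whole set on which $G_1\le\Ge\le G_2$. By Eqs.~(\ref{mono}) and (\ref{sumrule}), its measure with respect to $dx/|x|$ is at most $\ln(G_2/G_1)$. Restricting to $x>0$, where $dx/x=2\,du/u$, proves the inequality (\ref{main}).

The factor $\frac12$ in that inequality cannot be lowered. If $\chi(0,k)$ is finite and positive, then $\Ge\propto u^2$ at small $u$, and equality is approached as $G_1,G_2\to0$ at fixed ratio. Subsection \ref{sec:proca} gives a mimetic theory with this property.

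Next let $P$ be arbitrary, and let $n$ be the smallest positive odd integer exceeding its degree. Suppose that $|\Ge-G|\le\varepsilon G$ for some $G>0$ throughout a band $0<u_1\le u\le u_2$, with $u_1<u_2$. No pole with $R_j>0$ can then lie in the band. Define
\[
C(x)=\mathsf T_n\Big(\frac{u_2^2+u_1^2-2x}{u_2^2-u_1^2}\Big),
\]
where $\mathsf T_n$ is the Chebyshev polynomial. There are points $z_0<\dots<z_n$ in $[u_1^2,u_2^2]$ with $C(z_i)=(-1)^i$. Consider the divided difference
\[
\mathcal D[F]=\sum_{i=0}^nd_iF(z_i),\qquad d_i=\prod_{l\ne i}(z_i-z_l)^{-1}=(-1)^{n-i}|d_i| .
\]
It annihilates polynomials of degree less than $n$. For $c$ outside $[u_1^2,u_2^2]$ it gives
\[
\mathcal D\big[(c-x)^{-1}\big]=\prod_{i=0}^n(c-z_i)^{-1}>0,
\]
since the $n+1$ factors have a common sign and are even in number. Consequently $\mathcal D[\Ge/x]\ge0$ by Eq.~(\ref{spectral}), while $\mathcal D[1/x]=-Q$ with $Q=\prod_iz_i^{-1}$. Applying $\mathcal D$ to the polynomial $[C(x)-C(0)]/x$ shows that $\sum_i|d_i|/z_i=C(0)\,Q$. Therefore
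\[
0\le\mathcal D[\Ge/x]=-GQ+\mathcal D\big[(\Ge-G)/x\big]\le GQ\,\big[\varepsilon\,C(0)-1\big].
\]
Evaluating $C(0)$, we obtain
\begin{equation}\label{cheb}
\varepsilon\;\ge\;{\rm sech}\big[\,2n\tanh^{-1}(u_1/u_2)\big].
\end{equation}

We have thus established the following.

\medskip\noindent
{\bf No-go theorem.} {\em Let a theory (\ref{general}) satisfy (i)--(iv) and have non-negative energy at wavenumber $k$ on a stationary background. Let $G>0$ and $0<\varepsilon<1$.
\begin{enumerate}[(1)]
\item If the theory is regular, the set of speeds at which $|\Ge(k,u)-G|\le\varepsilon G$ has length at most $\tanh^{-1}\varepsilon$ in the variable $\ln u$.
\item In every case, if $|\Ge(k,u)-G|\le\varepsilon G$ throughout $[u_1,u_2]$, then $\varepsilon$ obeys (\ref{cheb}).
\end{enumerate}}

\medskip
In a regular theory, the error in Newton's law thus reaches at least $60\%$ within any factor of two in speed. For any fixed $n$, the lower bound (\ref{cheb}) tends to $100\%$ as $u_1/u_2\to0$. Neither bound depends on the number of fields or on the sizes of their couplings. The proof applies equally to projectable Ho\v{r}ava gravity with extra fields, since its lapse has no perturbation at $k\neq0$.

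The original mimetic dust is consistent with the theorem. It has $\Ge=G_N(1-u^2)$, which has the form (\ref{spectral}) with a single pole at $c_j=0$, but with $R_j=-G_N$. Its negative energy is the familiar gravitational binding energy of dust. The theorem says that negative energy must still be present after the dust has been given a sound speed, unless Newton's law is lost.

\section{Higher derivative and propagating torsion extensions}\label{sec:ext}

\subsection{Slowly evolving cosmological backgrounds}\label{sec:adiab}

Eqs.~(\ref{tidal})--(\ref{coupling}) are exact on an expanding background, but the quadratic action now depends on time. Suppose that, after the constraints are solved, the equations take the Hamiltonian form
\begin{equation}\label{ham}
\dot z=J\,(Mz-a^3fe),\qquad Y=e^Tz+\chi_\infty f .
\end{equation}
Here $J$ is the constant symplectic matrix and $M$ is a definite symmetric matrix. Let $M$, $e$, $\chi_\infty$ and $a$ be smooth functions of a slow time $t/t_*$, where $t_*$ is of the order of the Hubble time.

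Take $f=f_0(t/t_*)\,e^{-i\omega t}$, with $\omega$ different from the instantaneous mode frequencies, and define $z_0$ and $z_1$ by
\[
(JM+i\omega)z_0=a^3f_0Je,\qquad (JM+i\omega)z_1=\dot z_0 .
\]
Then $z_1=O(t_*^{-1})$, and $(z_0+z_1)e^{-i\omega t}$ solves Eq.~(\ref{ham}) up to a remainder $O(t_*^{-2})$. The energy $\frac12z^TMz$ of a free solution changes at a relative rate $O(t_*^{-1})$, so the propagator stays bounded over a time $t_*$. By Duhamel's formula, there is an exact solution that differs from $z_0e^{-i\omega t}$ by $O(t_*^{-1})$ over that time.

The forced response is therefore the one computed with frozen coefficients, and the terms containing $H$ in Eqs.~(\ref{tidal}) and (\ref{cons}) are also $O(t_*^{-1})$. The theorem thus holds at leading adiabatic order, that is, for $\omega$, $\omega_j$ and $|\omega-\omega_j|$ large compared with $H$. For $c_s\ne0$ this is the interior of the sound horizon, where ghost and gradient conditions are normally imposed.

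\subsection{Couplings of higher derivatives to curvature}

Hirano, Nishi and Kobayashi \cite{HNK} consider an arbitrary Lagrangian built from $t$, $K$, $K_{ij}K^{ij}$ and the spatial curvature terms ${}^{(3)}\!R$, ${}^{(3)}\!R_{ij}K^{ij}$ and ${}^{(3)}\!R_{ij}{}^{(3)}\!R^{ij}$. Up to a total derivative, their Eqs.~(40)--(46) give the scalar Lagrangian
\begin{equation}\label{HNK}
L=a^3\Big\{q_1\big(\dot\zeta^2-\omega_k^2\zeta^2\big)+\frac D2\big[\theta-(1+g_1)\dot\zeta-g_2\zeta\big]^2\Big\}.
\end{equation}
In terms of their background coefficients $\mathcal A$, $\mathcal C$, $L_{\mathcal S}$, $q_2$ and $q_3$,
\[
D=\mathcal A+2L_{\mathcal S}\neq0,\quad g_1=\frac{2\mathcal A}D,\quad g_2=\frac{4\mathcal Ck^2}D,\quad
q_1=2L_{\mathcal S}(1+g_1),\quad \omega_k^2=\frac{q_2k^2+q_3k^4}{q_1}.
\]
Their stability conditions include $L_{\mathcal S}>0$ for tensor modes, and $q_1>0$, $q_2\ge0$, $q_3\ge0$ for the scalar mode.

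Add the source term $a^3f(\dot\zeta-\theta)$. The equations for $\theta$ and $\zeta$, with frozen coefficients, give
\[
Y=-g_1\dot\zeta-g_2\zeta-\frac fD,\qquad \zeta=-\frac{(g_2+i\omega g_1)f}{2q_1(\omega_k^2-\omega^2)},
\]
so that
\begin{equation}\label{chiHNK}
\chi=-\frac1D+\frac{g_1^2\omega^2+g_2^2}{2q_1(\omega_k^2-\omega^2)} .
\end{equation}
Using $D^{-1}=(2-g_1)/(4L_{\mathcal S})$ and Eq.~(\ref{Gchi}), we find
\begin{equation}\label{GHNK}
\frac{\Ge}{G_N}=-u^2\bigg[\frac1{2L_{\mathcal S}}+\frac1{q_1}+\frac{g_1^2\omega_k^2+g_2^2}{q_1(\omega^2-\omega_k^2)}\bigg].
\end{equation}
All these theories are regular. Eq.~(\ref{GHNK}) has two consequences inside the sound horizon:
\begin{itemize}
\item {\em In every stable model of this class, gravity is repulsive for every supersonic source}, because no term in the bracket is negative when $\omega>\omega_k$ and the first two are positive.

The explicit healthy model of \cite{HNK} has $L_{\mathcal S}=\frac12$, $D=\alpha$ and $\mathcal C=\xi\alpha t$, with $\alpha$ small and negative and $\xi=O(1)$. For $c_s\ll u\ll1$ it gives $\Ge\simeq-8|\alpha|\xi^2k^2t^2\,G_N$. This repulsion exceeds the Newtonian force by a factor of order $(\omega_kt)^2$.

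\item The MMT theory (\ref{MMT}) has $L_{\mathcal S}=\frac12$, $D=\gamma$, $g_2=0$, $q_1=-1/c_s^2$ and $\omega_k=c_sk$. Hence
\begin{equation}
\frac{\Ge}{G_N}=u^2\bigg[\frac{(1+c_s^2)^2}{u^2-c_s^2}-(1-c_s^2)\bigg].
\end{equation}
Newton's law is recovered for $c_s\ll u\ll1$, and the attraction comes from the pole of the ghost. By the theorem, no extension of the form (\ref{general}) can make the energy non-negative and keep this limit.
\end{itemize}

\subsection{A propagating torsion trace}\label{sec:proca}

Propagating torsion can indeed stabilize the scalar perturbations, as hoped for in \cite{RDS}. To see this, and what it does to $\Ge$, take
\begin{equation}
S_0=\int d^4x\sqrt{-g}\,\Big[\frac R2+\frac\gamma2(\Box\phi)^2-\frac14F_{\mu\nu}F^{\mu\nu}-\frac{m^2}2\cT_\mu\cT^\mu+\eta\,G^{\mu\nu}\cT_\mu\pa_\nu\phi\Big],
\end{equation}
with $F_{\mu\nu}=\pa_\mu\cT_\nu-\pa_\nu\cT_\mu$, $m>0$ and $\gamma<0$. Flat space with $\cT_\mu=0$ and $\lambda=0$ is a stationary solution. Write $\cT_0=A$, $\cT_i=\pa_i\psi$ and $E=A-\dot\psi$. At linear order $G^{00}=2k^2\zeta$ and $\pa_\mu G^{\mu0}=0$, so the scalar Lagrangian is
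\begin{equation}
L=q_1\dot\zeta^2+k^2\zeta^2+\frac\gamma2(\theta-q_1\dot\zeta)^2+\frac{k^2}2E^2+\frac{m^2}2(A^2-k^2\psi^2)+2\eta k^2\zeta E ,
\end{equation}
where $q_1=3-2/\gamma>0$. The energy is
\[
q_1\dot\zeta^2-k^2\zeta^2+\tfrac12\big(k^2E^2+m^2A^2+m^2k^2\psi^2\big),
\]
subject to the constraint $k^2E+m^2A=-2\eta k^2\zeta$. At fixed $\zeta$, the least value of $\frac12(k^2E^2+m^2A^2)$ is $2\eta^2k^4\zeta^2/(k^2+m^2)$. The energy is therefore non-negative if and only if
\begin{equation}\label{threshold}
\frac{2\eta^2k^2}{k^2+m^2}\ge1 .
\end{equation}
For $2\eta^2>1$, the scalar ghost and gradient instabilities are thus absent at all short wavelengths.

At frequency $\omega$, eliminating $A$ and $\psi$ replaces $k^2\zeta^2$ in $L$ by $(1-\Delta)k^2\zeta^2$, where
\[
\Delta=\frac{2\eta^2(k^2-\omega^2)}{k^2-\omega^2+m^2}.
\]
Eqs.~(\ref{chiHNK}) and (\ref{GHNK}) then apply with $L_{\mathcal S}=\frac12$, $D=\gamma$, $g_1=q_1-1$, $g_2=0$ and $q_1\omega_k^2=(\Delta-1)k^2$. The theory is regular. When (\ref{threshold}) holds strictly, $\chi(0,k)=-1/\gamma>0$, which is the example needed for the sharpness of (\ref{main}). In the limit of a slow mimetic mode, $\gamma\to0^-$ at fixed $u$,
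\begin{equation}
\frac{\Ge}{G_N}\;\to\;1-\Delta-u^2\;=\;1-\frac{2\eta^2k^2}{k^2+m^2}+O(u^2).
\end{equation}
The Newtonian force changes sign at exactly the threshold (\ref{threshold}).

\section{A conformally weighted Mimetic field}\label{sec:weight}

For universally coupled matter, the theorem leaves the constraint itself as the place to make a change. Modified constraints have been built before, using a $U(1)$ gauge field \cite{Vik}, higher derivatives \cite{Gorji} or a background volume form \cite{IM}. There are also mimetic formulations of k-essence \cite{JSVY} and of Weyl geometric gravity \cite{VHS}. In the MMT theory no new field is needed, because the torsion trace is known to transform as a gauge field for conformal rescalings \cite{Obu,Shap}.

\subsection{Parametrization of the physical fields}

As in \cite{RDS}, let the fiducial metric and torsion transform as
\begin{equation}\label{cartan}
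\hat g_{\mu\nu}\to e^{2\sigma}\hat g_{\mu\nu},\qquad
\hat T^\alpha{}_{\mu\nu}\to\hat T^\alpha{}_{\mu\nu}+\delta^\alpha_\mu\pa_\nu\sigma-\delta^\alpha_\nu\pa_\mu\sigma ,
\end{equation}
so that $\hat\cT_\mu\to\hat\cT_\mu-3\pa_\mu\sigma$. We now also let $\hat\phi\to e^{w\sigma}\hat\phi$, with a constant weight $w\ne1$. Then
\[
\hat D_\mu\hat\phi=\pa_\mu\hat\phi+\frac w3\hat\cT_\mu\hat\phi\qquad\text{and}\qquad
\hat X_w=-\hat g^{\mu\nu}\hat D_\mu\hat\phi\,\hat D_\nu\hat\phi
\]
are multiplied by $e^{w\sigma}$ and $e^{2(w-1)\sigma}$ respectively.

Define the physical fields $(g,T,\phi)$ by applying this transformation with $\sigma_*=\ln\hat X_w/[2(1-w)]$. They are invariant, since a transformation of the fiducial fields shifts $\sigma_*$ by $-\sigma$. They also satisfy identically
\begin{equation}\label{wconstr}
X_w\equiv-g^{\mu\nu}v_\mu v_\nu=1,\qquad v_\mu\equiv\pa_\mu\phi+\frac w3\cT_\mu\phi .
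\end{equation}
The parametrization leaves unchanged any configuration that already satisfies (\ref{wconstr}). Varying the fiducial fields is thus equivalent to varying the physical ones under this constraint. For $w=0$ we recover the parametrization of \cite{RDS}.

\subsection{Reduced Lagrangian and stability}

Take $w\ne0,1$, and use the action (\ref{MMT}) with $X$ replaced by $X_w$ and with no HD term ($\gamma=0$). We work where $\phi>0$, and assume
\[
b\equiv\frac\beta{\phi^2}>0,\qquad 1+2\nu w>0,\qquad\text{where}\quad \nu\equiv\frac{\phi\beta_\phi}{2\beta}.
\]
The modes $\mathcal A_\mu$ and $\mathcal Q^\alpha{}_{\mu\nu}$ vanish by their equations of motion. After an integration by parts, and with $v_\mu$ in place of $\cT_\mu$, the dark sector Lagrangian is
\begin{equation}
\frac{3b}{w^2}\Big[(1+2\nu w)X+2(1+\nu w)\,v^\mu\pa_\mu\phi+1\Big]-\frac12\Big(\lambda+\frac{6b}{w^2}\Big)(v_\mu v^\mu+1).
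\end{equation}
Wherever $\pa_\mu\phi\ne0$, the equations for $v_\mu$ and $\lambda$ give $v_\mu=\pm\pa_\mu\phi/s$ with $s=\sqrt X$. We choose the upper sign, which is the branch connected to $w=0$. The mimetic field then still sources the torsion trace,
\begin{equation}
\cT_\mu=\frac{3(1-s)}{w\,s\,\phi}\,\pa_\mu\phi ,
\end{equation}
and the Lagrangian reduces exactly to
\begin{equation}\label{kess}
p=\frac Z2(s-\mu)^2-V,\qquad Z=\frac{6b(1+2\nu w)}{w^2},\quad \mu=\frac{1+\nu w}{1+2\nu w},\quad V=\frac{3b\nu^2}{1+2\nu w}.
\end{equation}
This is minimally coupled k-essence with $Z>0$, $\mu>0$ and $V\ge0$. It describes a perfect fluid with velocity $U^\mu=-\pa^\mu\phi/s$, pressure $p$ and density $\rho=s\,\pa_sp-p$. Setting $\cN=Z(s-\mu)$, we have
\begin{equation}\label{fluid}
\nabla_\mu(\cN U^\mu)=\pa_\phi p,\qquad \rho+p=s\cN,\qquad \rho-p=\mu\cN+2V .
\end{equation}
Wherever $\cN>0$, which is the analogue of a positive dust density, the following hold:
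\begin{enumerate}[(a)]
\item The dominant energy condition is satisfied, by Eq.~(\ref{fluid}).
\item The scalar equation has principal coefficients $ZU^\mu U^\nu-(\cN/s)(g^{\mu\nu}+U^\mu U^\nu)$. On any background there is thus no ghost or gradient instability, and $c_s^2=1-\mu/s$ lies strictly between $0$ and $1$. The metric obeys Einstein's equations, so gravitational waves are luminal.
\item In a flat universe filled with this fluid, the scalar Lagrangian is the standard one \cite{GM},
\[
\frac{a^3(\rho+p)}{2c_s^2H^2}\big(\dot\zeta^2-c_s^2k^2\zeta^2\big),
\]
whose energy is positive.
\item Newton's law holds. By Einstein's equations a source produces metric potentials of order $\varrho/k^2$. By the scalar equation these induce fluid stresses of order $(\rho+p)\varrho/|\omega^2-c_s^2k^2|$. Since $\rho+p=O(H^2)$, they are negligible in the limit of subsection \ref{sec:adiab}, and $\Ge=G_N(1-u^2)$ there.
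\end{enumerate}
The theorem is evaded because $X$ is no longer fixed. The lapse can fluctuate, and it couples to the density of the source.

\subsection{The dark sector for a quadratic coupling}

For the coupling $\beta=b\phi^2$ of \cite{RDS} we have $\nu=1$, so we need $w>-\frac12$. The quantities $Z$, $\mu$ and $V\equiv\Lambda=3b/(1+2w)$ are now constants. The current $\cN U^\mu$ is conserved, and so $\cN>0$ is preserved along the flow of any smooth solution. With $\rho^{(c)}=\mu\cN\propto a^{-3}$, Eqs.~(\ref{kess}) and (\ref{fluid}) give exactly
\begin{equation}
\rho=\Lambda+\rho^{(c)}+\frac{w^2\,[\rho^{(c)}]^2}{4(1+w)^2\Lambda},\qquad
c_s^2=\frac{w^2\rho^{(c)}}{w^2\rho^{(c)}+2(1+w)^2\Lambda}.
\end{equation}
The $\Lambda$CDM solution of \cite{RDS} is the limit $w\to0$.

Purely kinetic models of this kind are known to unify the dark sector \cite{Sch}, and the function $(s-\mu)^2$ is used in \cite{BS}. Here it is derived from the torsion coupling. The $a^{-6}$ term brings the usual early universe restriction of such models \cite{Sch,GH}. Keeping it below the radiation density at $a\sim10^{-10}$ requires, in order of magnitude, $|w|\lesssim10^{-11}$.

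That restriction is specific to the quadratic coupling. The general action of \cite{RDS} allows independent functions in front of $\nabla_\mu\cT^\mu$ and $\cT_\mu\cT^\mu$. The same reduction then gives arbitrary $Z(\phi)>0$ and $\mu(\phi)>0$, with $V=\frac12Z(1-\mu)^2$, and the k-essence reconstruction method of \cite{BBDM} becomes available. Given a $\Lambda$CDM history and any smooth $c_s(t)\in(0,1)$, set
\[
\dot\phi=s=\Big[1-c_s^2+\sqrt{c_s^4+2c_s^2\Lambda/\rho^{(c)}}\,\Big]^{-1},\qquad \mu=(1-c_s^2)s,\qquad Z=\frac{\rho^{(c)}}{c_s^2s^2}.
\]
Since $\dot\phi>0$, this defines $Z$ and $\mu$ as functions of $\phi$. Substitution gives $p=-\Lambda$ and $\rho=\Lambda+\rho^{(c)}$, with the prescribed sound speed.

\section{Conclusions}\label{sec:concl}

The mimetic constraint removes the coupling of matter to the lapse. The effective Newton constant then equals $u^2/4\pi$ times a susceptibility, whose spectral weights are non-negative whenever the energy is. This gives the sharp bound (\ref{main}) for regular theories and the bound (\ref{cheb}) in general.

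The earlier instability results \cite{TK,LMNV} could be evaded by enlarging the Lagrangian. The present one cannot, as long as the constraint and the metric coupling of matter are kept. At the linear level it settles the problem posed in \cite{RDS}: propagating torsion can make the scalar energy positive, but only by giving up Newton's law. It also shows that the stable models of \cite{HNK} have repulsive gravity for supersonic sources inside the sound horizon. Torsion does help once it enters the constraint, where it provides a stable sound speed without any HD term.

The theorem has definite limits. It concerns linear response, and on expanding backgrounds it holds at leading adiabatic order. It does not exclude mimetic matter that is effectively pressureless on every scale where gravity is tested. Nor does it exclude an effective theory in which a ghost is tolerated below a low cutoff \cite{ghosts}. The following questions remain open:
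\begin{itemize}
\item Can nonlinear effects restore attraction near dense bodies in a stable theory obeying (\ref{constr}), without bringing back negative energy there?
\item Is there a bound on the total length of the Newtonian set of speeds, like (\ref{main}), for theories that are not regular?
\item What replaces the caustics of mimetic dust in the weighted theory, where the flow is no longer geodesic?
\end{itemize}

\section*{Appendix: Linear response of a constrained system with non-negative energy}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Eq.~(\ref{chi}). By isotropy, all scalar and pseudo-scalar perturbations can be written in terms of potentials whose quadratic action contains spatial derivatives only through the Laplacian. At fixed $k$, each real Fourier amplitude is therefore a finite mechanical system with real constant coefficients.

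Introduce time derivatives as new variables by means of Lagrange multipliers. This changes neither the solutions nor their energy, and brings the Lagrangian to the form
\begin{equation}\label{first}
L=\tfrac12z^T\Omega\dot z-\tfrac12z^TMz+f\,e^Tz,\qquad Y=e^Tz .
\end{equation}
Here $M$ is symmetric, while $\Omega$ is antisymmetric and possibly singular. The energy is $\frac12z^TMz$, and the equation of motion $\Omega\dot z=Mz-fe$ gives
\begin{equation}\label{resolvent}
\chi=e^T(M+i\omega\Omega)^{-1}e .
\end{equation}
Transposition and complex conjugation show that any expression of this form is even and real for real $\omega$.

We first separate the constraints from the dynamics. This is the classical decomposition of a matrix pencil \cite{Thom}, and we include the short argument. By assumption (iv), $M-\sigma\Omega$ is invertible for some real $\sigma$. Put $W=(M-\sigma\Omega)^{-1}\Omega$, so that $MW=\Omega(1+\sigma W)$. The space of $z$ is a direct sum $V_1\oplus V_2$ of $W$-invariant subspaces, with $W$ invertible on $V_1$ and nilpotent on $V_2$. Hence
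\begin{align*}
Mz&=\Omega\,\mathsf U z\quad(z\in V_1),& \mathsf U&=\sigma+W^{-1},\\
\Omega y&=M\,\mathsf N y\quad(y\in V_2),& \mathsf N&=W(1+\sigma W)^{-1},
\end{align*}
and $\mathsf N$ is nilpotent. For $z\in V_1$ and $y\in V_2$,
\[
z^T\Omega y=(Mz)^T\mathsf Ny=-(\mathsf Uz)^T\Omega\,(\mathsf Ny).
\]
Iterating this identity gives $z^T\Omega y=0$. It follows that $z^TMy=-(\mathsf Uz)^T\Omega y=0$ as well. The Lagrangian (\ref{first}) therefore splits into two independent blocks, and $M-\sigma\Omega$ is invertible on each.

On $V_2$ we have $M-\sigma\Omega=M(1-\sigma\mathsf N)$, so $M$ is invertible there. The contribution of this block to $\chi$ is the finite sum
\[
\sum_{l\ge0}e^T(-i\omega\mathsf N)^lM^{-1}e .
\]
It is even and real, and hence a real polynomial in $\omega^2$.

On $V_1$ we have $M-\sigma\Omega=\Omega W^{-1}$, so $\Omega$ is invertible there. With $J=\Omega^{-1}$, the equation of motion is $\dot z=J(Mz-fe)$. Every point of $V_1$ is the initial value of a free solution, so non-negative energy means that $M\ge0$ on this block. Write $M=\mathsf S^2$ with $\mathsf S$ symmetric, and define
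\[
v=\mathsf Sz,\qquad d=\mathsf SJe,\qquad \Gamma=\mathsf SJ\mathsf S=-\Gamma^T .
\]
Since $e^TJe=0$, the equation of motion implies
\begin{equation}
\dot v=\Gamma v-fd,\qquad \pa_t(e^Tz)=-d^Tv .
\end{equation}
The contribution of this block to $\chi$ is therefore $(i\omega)^{-1}d^T(i\omega+\Gamma)^{-1}d$. Now
\[
(i\omega+\Gamma)^{-1}=(i\omega-\Gamma)(\Gamma^T\Gamma-\omega^2)^{-1},
\]
and the term containing the factor $\Gamma$ is antisymmetric, so it drops out. We are left with
\begin{equation}
d^T(\Gamma^T\Gamma-\omega^2)^{-1}d=\sum_j\frac{|\mathsf P_jd|^2}{\omega_j^2-\omega^2},
\end{equation}
where $\omega_j^2\ge0$ are the eigenvalues of $\Gamma^T\Gamma$ and $\mathsf P_j$ are its orthogonal spectral projectors. The non-zero eigenvalues $\pm i\omega_j$ of $\Gamma$ coincide with those of $JM$, so they give the frequencies of the free modes. Adding the two blocks yields Eq.~(\ref{chi}), with $r_j=|\mathsf P_jd|^2\ge0$.

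\end{document}
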